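\documentclass{article}
\usepackage{anysize, enumerate, amsthm, amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{Incomparable copies of a poset:\\ the optimal error term and the exact value for $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katona and Nagy, and independently Dove and Griggs, showed that the largest number of pairwise incomparable copies of a finite poset $P$ in the Boolean lattice $B_n$ is asymptotically $\binom{n}{\lfloor n/2\rfloor}/t(P)$, where $t(P)$ is the smallest size of the convex hull of a copy. We prove that the relative error is $O(1/n)$ for every $P$, for both weak and induced copies. This order is best possible. For the three-element poset $V$ we determine the maximum exactly for all large $n$: the construction of Katona and Nagy is optimal, as they conjectured.
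\end{abstract}

\section{Introduction}

\begin{definition}
$B_n$ denotes the family of all subsets of $[n]$, ordered by inclusion. An \emph{embedding} of a finite poset $P$ is an injection $f:P\to B_n$ for which $a<b$ implies $f(a)\subset f(b)$. It is \emph{induced} if the converse implication also holds. The image of $f$ is a \emph{copy} of $P$.
\end{definition}

\begin{definition}
Two copies are \emph{incomparable} if no member of either is a subset of a member of the other. $M_1(P,n)$ is the largest number of pairwise incomparable copies of $P$ in $B_n$, and $M_2(P,n)$ is the same number for induced copies.
\end{definition}

\begin{notation}
The \emph{convex hull} of a copy consists of all sets $X$ with $A\subseteq X\subseteq B$ for some members $A,B$ of the copy. We write $t_1(P)$ for the smallest size of the hull of a copy of $P$ in any Boolean lattice, and $t_2(P)$ for the smallest size among induced copies. $V$ is the poset on $\{a,b,c\}$ with the relations $a<b$ and $a<c$. For $k\le n-2$ put
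\[
S(n,k)=\sum_{i=1}^{\lfloor k/2\rfloor+1}\binom{n-2i}{k+2-2i},
\]
which is $0$ when $k<0$.
\end{notation}

Katona and Nagy \cite{kn} and Dove and Griggs \cite{dg} proved that $M_j(P,n)\sim\binom{n}{\lfloor n/2\rfloor}/t_j(P)$. Their upper bounds have relative error $O(1/n)$, but their lower bounds are given only with error $o(1)$. Our first result closes this gap.

\begin{theorem}\label{main}
For every finite poset $P$ and $j=1,2$,
\[
M_j(P,n)=\frac1{t_j(P)}\binom{n}{\lfloor n/2\rfloor}\left(1+O(1/n)\right).
\]
\end{theorem}

The second result removes the error altogether for $V$. It proves the conjecture at the end of \cite{kn} for large $n$.

\begin{theorem}\label{exact}
There is an $n_0$ such that for all $n\ge n_0$
\[
M_1(V,n)=M_2(V,n)=S(n,\lceil n/2\rceil-1)=\sum_{i=1}^{\lfloor (n+3)/4\rfloor}\binom{n-2i}{\lceil n/2\rceil-2i+1}.
\]
\end{theorem}

The upper bound in Theorem \ref{main} is \cite[Theorem 2.2]{kn}. Both lower bounds are proved in Section 2. The upper bound in Theorem \ref{exact} takes Sections 3 and 4.

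\begin{remark}
In the arXiv version of \cite{kn} the conjectured sum stops at $\lfloor (n+2)/4\rfloor$. For $n\equiv1\pmod 4$ this leaves out a last term, equal to $1$, which the same construction provides.
\end{remark}

Exact values were known for chains (Griggs, Stahl and Trotter \cite{gst}), for posets that embed into a Boolean lattice of their own height \cite{kn}, and for induced copies of posets with a least and a greatest element (Cz\'edli \cite{cz}). In all these cases the answer is a single binomial coefficient, and Lubell's chain counting \cite{lub} is tight. Cz\'edli also gave estimates for $V$ and for the analogous poset with three maximal elements. For $V$, chain counting is not tight: it overestimates the answer by a factor $1+(4+o(1))/(9n)$. We gain the missing part by counting the chains that avoid all the copies, using isoperimetric theorems for a level of $B_n$. The use of a junta approximation in extremal set theory follows Dinur and Friedgut \cite{df}.

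\section{The lower bound}

As in \cite{dg,kn}, we cut part of the ground set into blocks, and let a copy vary in the first block where it meets a fixed minimal hull. In those papers the copies are spread over a number of levels that is exponential in the number of blocks. We choose the levels differently, so that their variance stays bounded.

Fix an embedding $f:P\to B_m$ with $m\ge1$, induced if $j=2$, whose hull $C$ has $t=t_j(P)$ members. The \emph{type} of $X\in B_m$ is $0$ if $X\in C$, it is $1$ if $X$ contains no member of $C$, and it is $-1$ otherwise. Since $C$ is convex, enlarging a set never increases its type. Let $p_1,p_0,p_{-1}$ be the proportions of the three types in $B_m$, so $p_0=t2^{-m}$.

For a word $w\in\{-1,0,1\}^q$ and $\sigma=\pm1$, let $I_i^\sigma(w)=1$ if at least $(p_\sigma+p_0/2)(i-1)$ of the letters $w_1,\dots,w_{i-1}$ equal $\sigma$, and let $I_i^\sigma(w)=0$ otherwise. The two thresholds add up to $i-1$. Hence
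\begin{equation}\label{nozero}
I_i^{1}(w)+I_i^{-1}(w)\ge1\quad\text{if none of } w_1,\dots,w_{i-1}\text{ is }0.
\end{equation}
Define
\[
\gamma_i(w)=I_i^{1}(w)(1+w_i)-I_i^{-1}(w)(1-w_i),\qquad \gamma(w)=\sum_{i=1}^q\gamma_i(w).
\]

\begin{lemma}\label{potential}
If $w\ge w'$ coordinatewise, then $\gamma(w)\ge\gamma(w')$. If moreover both words contain a $0$, and their first zeros are in different positions, then $\gamma(w)\ge\gamma(w')+1$.
\end{lemma}

\begin{proof}
The nonnegative functions $I_i^1$ and $1+w_i$ are nondecreasing, while $I_i^{-1}$ and $1-w_i$ are nonincreasing. So every $\gamma_i$ is nondecreasing. For the second claim let $i$ be the first position where one of the words has a $0$. Then $w_i>w_i'$. Let $w''$ be $w$ with its $i$th letter replaced by $w'_i$. By (\ref{nozero}), $\gamma_i(w)\ge\gamma_i(w'')+1$, and $w\ge w''\ge w'$.
\end{proof}

\begin{theorem}\label{lower}
For every finite poset $P$ and $j=1,2$,
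\[
M_j(P,n)\ge\frac1{t_j(P)}\binom{n}{\lfloor n/2\rfloor}\left(1-O(1/n)\right).
\]
\end{theorem}

\begin{proof}
Let $q=\lceil 2^m\ln n\rceil$ and $n'=n-qm$. Take disjoint blocks $Q_1,\dots,Q_q\subset[n]$ of size $m$, each identified with $[m]$, and let $f_i$ be $f$ acting in $Q_i$. The word of a set lists the types of its intersections with the blocks.

For $T\subseteq[n]\setminus Q_i$, all members of the copy $\{T\cup f_i(a):a\in P\}$ have the same word $w$, and $w_i=0$. We select this copy if $w_i$ is the first zero of $w$ and
\[
|T|=\lfloor n/2\rfloor+(m+1)\gamma(w).
\]
Suppose that $A\subseteq A'$, where $A$ and $A'$ belong to the selected copies given by $(i,T)$ and $(i',T')$. Their words satisfy $w\ge w'$. If $i\ne i'$, Lemma \ref{potential} gives $|A|\ge|T|\ge|T'|+m+1>|A'|$, which is impossible. So $i=i'$ and $T\subseteq T'$. The lemma also gives $|T|\ge|T'|$, so $T=T'$. Thus the selected copies are pairwise incomparable.

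To count them, let $X$ be a uniformly random subset of $Q_1\cup\dots\cup Q_q$, with word $w$. Let $G_i=(m+1)\gamma_i(w)+|X\cap Q_i|$ if $w_i$ is the first zero of $w$, and $G_i=(m+1)\gamma_i(w)$ otherwise. Put $G=\sum_iG_i$. In a block there are $t$ sets of type $0$, so the number of selected copies is
\begin{equation}\label{count}
\frac{2^{qm}}t\,\mathbb E\left[\mathbf 1_{\{w\text{ contains a }0\}}\binom{n'}{n'/2+u}\right],
\qquad u=G-Z-(n/2-\lfloor n/2\rfloor),
\end{equation}
where $Z=|X|-qm/2$.

The variable $G_i$ is bounded and depends only on the first $i$ blocks. By (\ref{nozero}) it vanishes unless $I_i^1=1$ or $I_i^{-1}=1$. By Hoeffding's inequality this event has probability $O(e^{-ci})$, where $c=p_0^2/2$. Hence $\|G\|_2\le\sum_i\|G_i\|_2=O(1)$. The later blocks are independent of $G_i$, so $\mathbb E[G_iZ]=O(ie^{-ci})$ and $\mathbb E[GZ]=O(1)$. It follows that $\mathbb E u^2=qm/4+O(1)$.

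We always have $u=O(\log n)$, so Stirling's formula gives
\[
\binom{n'}{n'/2+u}=2^{n'}\sqrt{\frac2{\pi n'}}\left(1-\frac{2u^2}{n'}+O(1/n)\right).
\]
The word has no zero with probability $(1-p_0)^q\le1/n$. Therefore (\ref{count}) equals
\[
\frac{2^n}t\sqrt{\frac2{\pi n'}}\left(1-\frac{qm}{2n'}+O(1/n)\right)
=\frac{2^n}t\sqrt{\frac2{\pi n}}\,(1+O(1/n))
=\frac1t\binom n{\lfloor n/2\rfloor}(1+O(1/n)).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}. For $V$ we recall the construction of \cite{kn}. We write $A+x$ and $A-x$ for adding and deleting an element.

\begin{lemma}\label{construction}
$M_2(V,n)\ge S(n,k)$ for $0\le k\le n-2$.
\end{lemma}

\begin{proof}
Let $e_i=\{2i-1,2i\}$. For each $k$-set $A$ that contains $e_1,\dots,e_{i-1}$ and is disjoint from $e_i$, take $A$ and the two sets $A+b$, $b\in e_i$. This gives $S(n,k)$ induced copies. Suppose $A\subset A'+b'$, where the two copies have indices $i$ and $i'$. If $i>i'$, then $A'+b'$ would contain $e_{i'}$. If $i<i'$, then $A'+b'$ would have two elements outside $A$. Both are impossible, so $i=i'$, and then $A=A'$.
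\end{proof}

\section{The upper bound on two levels}

In this section all sets lie on the levels $k$ and $k+1$. The aim is Lemma \ref{twolevel}, which bounds the number of copies of $V$ by $S(n,k)$ and leaves room for further isolated sets.

\begin{notation}
From now on $r=n-k$, $R=r+2k$ and $N=\binom nk$. An \emph{edge} is a pair $(Y,Y+x)$, and $x$ is its \emph{direction}. The \emph{density} of $\cG\subseteq\binom{[n]}k$ is $|\cG|/N$. We denote by $\bd(\cG)$ the number of pairs $A\in\cG$, $A'\in\binom{[n]}k\setminus\cG$ with $|A\setminus A'|=1$. If the members of $\cG$ avoid a set $D$, then $\bd_D(\cG)$ is the same quantity on the ground set $[n]\setminus D$.
\end{notation}

We use three known results. All three can be found in \cite{fow}, and a second proof of (c) is in \cite{fil}.

\begin{theorem}\label{iso}
Let $\cG\subseteq\binom{[n]}k$ have density $\mu$. In (b) and (c), fix $\alpha>0$ and assume $\alpha n\le k\le(1-\alpha)n$.
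\begin{enumerate}[(a)]
\item {\rm\bf (Diaconis, Shahshahani) \cite{ds}} $\bd(\cG)\ge n(1-\mu)|\cG|$.
\item {\rm\bf (Lee, Yau) \cite{ly}} $\bd(\cG)\ge c\,n|\cG|\ln(1/\mu)$ for nonempty $\cG$, where $c=c(\alpha)>0$.
\item {\rm\bf (Wimmer) \cite{wim}} If $\bd(\cG)\le CnN$ and $\varepsilon>0$, then $\cG$ differs in at most $\varepsilon N$ sets from a family in which membership of $X$ depends only on $X\cap J$. Here $|J|$ is bounded in terms of $\alpha,C,\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{Slemma}
For $k\ge0$ and $r\ge4$,
\begin{gather}
S(n,k)=S(n-2,k)+2S(n-2,k-1)+S(n-2,k-2),\label{pascal}\\
S(n-2,k)+2S(n-2,k-1)=\binom{n-2}k.\label{three}
\end{gather}
Uniformly for $0\le k\le2r$, as $r\to\infty$,
\begin{equation}\label{Sasy}
S(n,k)=\frac{rN}R\left(1-\frac{2k}{R^2}\bigl(1+O(1/r)\bigr)\right).
\end{equation}
\end{lemma}

\begin{proof}
Applying Pascal's rule twice to each term gives (\ref{pascal}). By definition $S(n,k)=\binom{n-2}k+S(n-2,k-2)$, so (\ref{three}) follows. Also
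\[
S(n,k)+S(n-1,k-1)=\sum_{i=0}^k\binom{n-2-i}{k-i}=\binom{n-1}k .
\]
Fix $r$ and define $\zeta_k$ by $S(n,k)=\frac{rN}R(1-2\zeta_k/R)$. Then $\zeta_0=0$, and the last identity becomes
\[
\zeta_k=\frac kn\left(\frac R{R-2}-\frac{R^2}{(R-2)^2}\,\zeta_{k-1}\right).
\]
Since $\frac kn(1-\frac kR)=\frac kR$, the differences $\xi_k=\zeta_k-k/R$ satisfy $|\xi_k|\le\frac kn\bigl(O(1/r)+1.1|\xi_{k-1}|\bigr)$. As $k/n\le2/3$, induction gives $\xi_k=O(1/r)$. The same inequality then gives $\xi_k=O(k/r^2)$.
\end{proof}

\begin{lemma}\label{edges}
Let $\cA\subseteq\binom{[n]}k$ and $\cB\subseteq\binom{[n]}{k+1}$. Suppose that $s$ of the edges between these levels have both ends in $\cA\cup\cB$, and $m$ have neither. Then
\[
rN=r|\cA|+(k+1)|\cB|-s+m,\qquad \bd(\cA)\le k(m+s),\qquad \bd(\cB)\le n(m+s).
\]
\end{lemma}

\begin{proof}
The identity counts the edges. Let $(A,A')$ be counted by $\bd(\cA)$, and let $X=A\cup A'$. Charge the pair to the edge $(A,X)$ if $X\in\cB$, and to $(A',X)$ otherwise. Only the $m+s$ edges above are charged, each at most $k$ times. The bound for $\cB$ follows by taking complements.
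\end{proof}

\begin{definition}
A \emph{system} consists of a family $\cA\subseteq\binom{[n]}k$ of \emph{bottoms} and a family $\cB\subseteq\binom{[n]}{k+1}$ of \emph{tops}, such that each top contains at most one bottom and each bottom lies in at most two tops.

The \emph{directions} of a bottom $A$ form the set $D(A)=\{b:A+b\in\cB\}$. The \emph{class} $\cA_D$ consists of the bottoms with $D(A)=D$. A bottom with two directions forms a \emph{fork} together with its two tops. The members of $\cA_\emptyset$ are \emph{isolated}. So are the tops that contain no bottom, whose family is denoted by $\cB_\emptyset$. The system is \emph{proper} if no bottom has exactly one direction. An edge between the two levels is \emph{free} if neither end belongs to the system, and $m$ denotes the number of free edges.
\end{definition}

For a proper system with $M$ forks, Lemma \ref{edges} gives
\begin{equation}\label{identity}
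rN=RM+r|\cA_\emptyset|+(k+1)|\cB_\emptyset|+m .
\end{equation}
The next lemma says that neighbouring bottoms have the same directions, unless free edges appear.

\begin{lemma}\label{classes}
The following hold in every system.
\begin{enumerate}[(i)]
\item $\sum_{D\ne\emptyset}\bd_D(\cA_D)\le2nm$. If the system is proper, the sum is at most $nm$.
\item Fix $z\in[n]$, and consider the pairs $(A,y)$ with $y\in A\in\cA$ and $z\notin A\cup D(A)$. For all but at most $2m$ of them, $A'=A-y+z$ is a bottom and $D(A')\subseteq D(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in A\in\cA$, $z\notin A\cup D(A)$ and $A'=A-y+z$. Then $A+z$ is not a top. If $A'$ is not in the class of $A$, at least one of three cases occurs.
\begin{enumerate}[(1)]
\item $A'\notin\cA$. Then the edge $(A',A+z)$ is free.
\item $A'\in\cA$ and some $b$ lies in $D(A)\setminus D(A')$. Then $(A-y+b,A'+b)$ is free, because the top $A+b$ contains no bottom other than $A$.
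\item $A'\in\cA$ and some $b$ lies in $D(A')\setminus D(A)$. Then $b\ne y$, and in the same way $(A-y+b,A+b)$ is free.
\end{enumerate}
Fix a free edge $(Y,X)$. In case (1) its direction is $y$, and each of the $k$ possible values of $z$ determines $A$. In case (2) its direction is $z$, and each of the at most $r$ values of $y$ determines $A$, as the bottom of the top $Y+y$. In case (3) its direction is $y$, and each of the at most $r$ values of $z$ determines $A'$, as the bottom of $Y+z$, and hence determines $A$.

So the sum in (i) is at most $(k+2r)m$. In a proper system with $D(A)\neq\emptyset$, case (1) or (2) always occurs, and the bound is $(k+r)m$. For fixed $z$, a free edge arises at most once in case (1) and at most once in case (3). This proves (ii).
\end{proof}

Lemma \ref{classes}(i) and Theorem \ref{iso}(b) have the following consequence. Suppose that $m\le N$ and that $k/n$ is bounded away from $0$ and $1$. Then for each $\varepsilon>0$ there is a $\delta_1>0$ such that
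\begin{equation}\label{small}
\text{the classes with fewer than $\delta_1N$ members account for at most $\varepsilon N$ forks.}
\end{equation}

\begin{lemma}\label{rigid}
For all $\rho,\delta>0$ the following holds when $K$ and $r$ are large enough and $\rho r\le k\le r$. Suppose a proper system has $m\le N$, $|\cA_\emptyset|\le N/K$, and $|\cA_e|\ge0.3\binom{n-2}k$ for some pair $e$. Then at most $\delta N$ forks have a bottom that is outside $\cA_e$ and does not contain $e$.
\end{lemma}

\begin{proof}
Suppose not. Take $\delta_1$ from (\ref{small}) with $\varepsilon=\delta/2$, and put $\eta=\min(\delta\delta_1/4,1/250)$. At most $1/\delta_1$ classes have $\delta_1N$ members or more. So for some pair $f\ne e$, at least $2\eta N$ members of $\cA_f$ do not contain $e$. At most $0.26\binom{n-2}k$ members of $\cA_e$ contain $f$, and $\binom{n-2}k\ge N/5$. So at least $2\eta N$ members of $\cA_e$ do not contain $f$.

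Put $F=e\cup f$. Whether or not $e$ and $f$ intersect, we can now choose $b\in e\setminus f$ and $b'\in f\setminus e$ such that at least $\eta N$ members of $\cA_e$ meet $F$ in a subset of $\{b'\}$, and at least $\eta N$ members of $\cA_f$ meet $F$ in a subset of $\{b\}$.

By Lemma \ref{classes}(i), $\bd(\cA_e)\le nm+2kN\le3nN$, and the same holds for $\cA_f$. Apply Theorem \ref{iso}(c) to both classes, with error $\eta N/10$ and a common set $J\supseteq F$. For $Y\subseteq J$, call $\{X\in\binom{[n]}k:X\cap J=Y\}$ the \emph{cell} of $Y$. Every cell has at least $cN$ members. Both $c>0$ and the bound on $|J|$ depend only on $\rho$ and $\delta$. Let $\pi(Y)$ be the proportion of the cell that lies in $\cA_e$.

Consider the cells with $Y\cap F\subseteq\{b'\}$ that belong to the family approximating $\cA_e$. Together they contain at least $0.9\eta N$ sets, of which at most $0.1\eta N$ are outside $\cA_e$. So one of them has $\pi(Y)\ge8/9$.

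For any $Y\subseteq J$ and $z\in J\setminus(Y\cup e)$, the moves $X\mapsto X-y+z$ with $y\in X\setminus J$ form a biregular bipartite graph between the cells of $Y$ and $Y+z$. By Lemma \ref{classes}(ii), all but $2m$ of the moves that start in $\cA_e$ end in $\cA_e\cup\cA_\emptyset$. Therefore
\[
\pi(Y+z)\ge\pi(Y)-\frac2{c(k-|J|)}-\frac1{cK}.
\]
After at most $|J|$ such steps, we find that more than half of the cell of $(J\setminus F)+b'$ lies in $\cA_e$. In the same way, more than half of the cell of $(J\setminus F)+b$ lies in $\cA_f$. So there is a set $T$ with $T+b'\in\cA_e$ and $T+b\in\cA_f$. Then $T+b+b'$ is a top containing two bottoms, a contradiction.
\end{proof}

\begin{definition}
Given a sequence $e_1,e_2,\dots$ of disjoint pairs, possibly empty, the \emph{depth} $d(X)$ of a set $X$ is the largest $i\ge0$ with $e_1\cup\dots\cup e_i\subseteq X$.
\end{definition}

\begin{lemma}\label{twolevel}
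There are absolute constants $K$ and $r_0$ with the following property. Let $r\ge r_0$ and $-1\le k\le r$. Put
\[
\beta_k=\frac{r-K}{r+2k},\qquad \tau_j=\left(1-\frac{100}r\right)\frac j{r+2j}\quad(j\ge0),\qquad \tau_j=0\quad(j<0).
\]
For every proper system with $M$ forks there is a sequence of disjoint pairs such that
\begin{equation}\label{goal}
M+\beta_k|\cA_\emptyset|+\sum_{X\in\cB_\emptyset}\tau_{k-2d(X)}\le S(n,k).
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=1/3000$. The constants are chosen in this order: a small absolute $\delta>0$, specified in Step 2; then $K\ge\max(100,1/\delta)$, large enough for Lemma \ref{rigid}; then $r_0$. We fix $r$ and use induction on $k$. For $k\le0$ there are at most $k+1$ bottoms and the tops have weight $0$, so the claim is clear. Let $k\ge1$.

\medskip\noindent\emph{Step 1: a large class.}
We may assume that (\ref{goal}) fails for the empty sequence. Multiplying by $R$ and comparing with (\ref{identity}) and (\ref{Sasy}), we get
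\[
m+K|\cA_\emptyset|+\left(1+\frac{100k}r\right)|\cB_\emptyset|<\frac{2rk}{R^2}N(1+O(1/r))\le\frac N3 .
\]
Consequently $m+r|\cA_\emptyset|+(k+1)|\cB_\emptyset|\le rN/300$, and $RM\ge\frac{299}{300}rN$ by (\ref{identity}). Let $\cA_e$ be the largest class of forks, and $\mu=|\cA_e|/\binom{n-2}k$. Theorem \ref{iso}(a) and Lemma \ref{classes}(i) give $(n-2)(1-\mu)M\le nm$. Hence
\begin{equation}\label{mu}
1-\mu\le2.1\,k/R\le0.7 .
\end{equation}

\medskip\noindent\emph{Step 2: many free edges.}
For $Y\subseteq e$, take the members of the system that meet $e$ in $Y$, and delete $Y$ from them. This gives a system $\cS_Y$ on $[n]\setminus e$, on the levels $k-|Y|$ and $k+1-|Y|$. Let $m_Y$ be its number of free edges. Let $a_\emptyset$ be the number of non-isolated bottoms of $\cS_\emptyset$. These are the bottoms of the forks outside $\cA_e$ whose bottom avoids $e$. For $|Y|=1$, let $a_Y$ be the number of all bottoms of $\cS_Y$. We claim that
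\begin{equation}\label{gain}
m_\emptyset\ge12\,\frac kr\,a_\emptyset,\qquad m_Y\ge1100\,a_Y\quad(|Y|=1).
\end{equation}

First let $k\le\rho r$, so that $1-\mu<10^{-3}$. Each class $D\ne\emptyset$ of $\cS_\emptyset$ is disjoint from $\cA_e$, so it has density at most $1/2$ on the ground set $[n]\setminus(e\cup D)$. Theorem \ref{iso}(a) and Lemma \ref{classes}(i) give $m_\emptyset\ge a_\emptyset/5$, which is enough.

Now let $|Y|=1$. No bottom of $\cS_Y$ is contained in a member $A$ of $\cA_e$, since the top $A\cup Y$ would then contain two bottoms. If $k=1$, this shows that $a_Y=0$. In general, the density of a family is at most that of its upper shadow, so the bottoms of $\cS_Y$ have density at most $1/2$. Theorem \ref{iso}(a) and Lemma \ref{edges} give $(n-2)a_Y/2\le(k-1)(m_Y+2a_Y)$. Hence $m_Y\ge(1/(2\rho)-2)a_Y$, as required.

Next let $k>\rho r$. By Lemma \ref{rigid}, $a_\emptyset\le\delta N$ and $a_Y\le\delta N+N/K\le2\delta N$. All the levels involved have size at least a constant times $N$. By Theorem \ref{iso}(b), we can therefore choose $\delta$ so that each family considered above has boundary at least $1102n$ times its size. Lemmas \ref{classes}(i) and \ref{edges} then give (\ref{gain}) again.

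\medskip\noindent\emph{Step 3: weights.}
The system $\cS_e$ is proper, with parameters $r$ and $k-2$. The induction hypothesis gives a sequence of pairs for it. We weight its forks and isolated sets as in (\ref{goal}), with total at most $S(n-2,k-2)$. We will prove (\ref{goal}) for the sequence obtained by putting $e$ in front.

For $i=0,1$ put
\[
\lambda_i=\frac{S(n-2,k-i)}{(r-2+i)\binom{n-2}{k-i}}\ge\frac{1-3k/r^2}{R-2-i}\ge\frac1{4r},
\]
where we used (\ref{Sasy}). In $\cS_Y$ with $|Y|=i$, give weight $(r-2+i)\lambda_i$ to each bottom, $(k+1-i)\lambda_i$ to each top, $-\lambda_i$ to each edge joining a bottom to a top, and $\lambda_i$ to each free edge. By Lemma \ref{edges} the total is $S(n-2,k-i)$. By (\ref{pascal}), the four systems together weigh at most $S(n,k)$.

We now collect the weight received by each fork and each isolated set of the original system. Forks whose bottom contains $e$, and isolated sets that contain $e$, receive at least what (\ref{goal}) asks for, since $\beta_{k-2}\ge\beta_k$. Other isolated bottoms receive at least $(r-2)(1-3/r)/R\ge\beta_k$. Other isolated tops receive at least $k(1-3/r)/R\ge\tau_k$. A fork of class $e$ receives $(r-2)\lambda_0+2k\lambda_1$, which is exactly $1$ by (\ref{three}).

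Any other fork whose bottom avoids $e$ receives $(R-2)\lambda_0$ or $(r-2+k)\lambda_0+k\lambda_1$. Both are at least $1-3k/r^2$. By (\ref{gain}), the weight $\lambda_0m_\emptyset$ of the free edges of $\cS_\emptyset$ covers the total deficit of these forks.

It remains to treat the forks with bottom $A\cup Y$, where $|Y|=1$ and $A$ is a bottom of $\cS_Y$. They exist only if $k\ge2$. If both directions are outside $e$, the fork receives $(R-3)\lambda_1\ge1-3/r$. Otherwise one of its tops is $A\cup e$, which is isolated in $\cS_e$. Let $d=d(A)$ be the depth with respect to the sequence of $\cS_e$, and put $h=h(A)=k-1-2d\ge0$. The fork receives
\begin{align}
(r+k-2)\lambda_1+\tau_{h-1}
&\ge\left(1-\frac{k-2}{R-4}-\frac4r\right)+\left(\frac{h-1}{r+2h-2}-\frac{100}r\right)\nonumber\\
&=1-\frac{104}r-\frac{2dr}{(R-4)(r+2h-2)}
\ \ge\ 1-\frac{104}r-\frac r{R-4}\cdot\frac d{h+1}.\label{deficit}
\end{align}

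To bound the sum of the last terms, we count triples $(A,v,x)$. Here $A$ is a bottom of $\cS_Y$. The element $v\notin A\cup e$ is not a direction of $A$ and satisfies $d(A+v)=d(A)$. The element $x$ lies in one of the first $d(A)$ pairs. Each $A$ occurs in at least $2d(A)(r-4)$ triples.

The set $U=A+v-x$ determines $x$, as the missing element of the first pair not contained in $U$. So it also determines $A+v$ and $h(A)$, and it arises from at most $h(A)+1$ triples. Since $A+v$ is not a top of $\cS_Y$, either $U$ is a bottom of $\cS_Y$ or the edge $(U,U+x)$ is free. Therefore
\[
2(r-4)\sum_A\frac{d(A)}{h(A)+1}\le a_Y+m_Y .
\]
With (\ref{deficit}) and (\ref{gain}), the total deficit of these forks is at most
\[
416\lambda_1a_Y+0.6\lambda_1(a_Y+m_Y)\le\lambda_1m_Y .
\]
So it is covered by the free edges of $\cS_Y$. This proves (\ref{goal}).
\end{proof}

\section{The upper bound on all levels}

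We now exchange the copies that lie on other levels for isolated sets, and apply Lemma \ref{twolevel}. Let $k=\lceil n/2\rceil-1$, so that $r-k\in\{1,2\}$, and let $n\to\infty$. Take $M\ge S(n,k)$ pairwise incomparable copies of $V$.

The hull of a copy $\{A,B,C\}$ with least member $A$ contains $A,A+b,A+c$ for any distinct $b,c\in(B\cup C)\setminus A$. Hulls of incomparable copies are incomparable. So we may assume that every copy is a fork $\{A,A+b,A+c\}$.

\begin{notation}
A fork is \emph{low} if $|A|<k$ and \emph{high} if $|A|>k$. Let $M^-$ and $M^+$ be the numbers of low and high forks, and $M^0=M-M^--M^+$.

Let $\cW$ and $\cL$ be the families of $(k-1)$-sets and $k$-sets that contain the bottom of a low fork. Let $\cL_1$ consist of the members of $\cL$ that are tops of low forks, and put $\cL_2=\cL\setminus\cL_1$. Let $m^-$ be the number of edges $(W,X)$ with $W\notin\cW$ and $X\in\cL_2$.

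Let $\cH$ and $\cZ$ be the families of $(k+1)$-sets and $(k+2)$-sets that lie in a top of a high fork. Let $\cH_1$ consist of the members of $\cH$ that are bottoms of high forks, and put $\cH_2=\cH\setminus\cH_1$. Let $m^+$ be the number of edges $(X,Z)$ with $X\in\cH_2$ and $Z\notin\cZ$. Put $\theta(X)=1$ for $X\in\cH_1$. For $X\in\cH_2$, let $\theta(X)$ be the proportion of its $r-1$ upper neighbours that belong to $\cZ$.
\end{notation}

By incomparability, the $M^0$ forks with $|A|=k$, together with $\cL$ and $\cH$, form a proper system $(\cA,\cB)$ with $\cA_\emptyset=\cL$ and $\cB_\emptyset=\cH$. Let $m$ be its number of free edges.

A uniformly random maximal chain meets a given fork with $|A|=a$ with probability $p(a)=\frac{n+a}{n-a}\big/\binom na$. We have $p(k)=R/(rN)$ and
\[
\frac{p(a+1)}{p(a)}=\frac{a+1}{n-1-a}\left(1+\frac1{n+a}\right).
\]
This ratio is at least $1+1/(n+a)$ for $a\ge k$, and at most $1-1/n$ for $a<k$. Hence $p(a)\ge(R+1)/(rN)$ for all $a\ne k$.

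A chain meets at most one fork. If it meets a low fork, it passes through $\cL$ and uses no edge counted by $m^-$. If it meets a high fork, it passes through $\cH$ and uses no edge counted by $m^+$. Therefore
\begin{align}
(R+1)M^-&\le r|\cL|-m^-,\label{low}\\
(R+1)M^+&\le(k+1)\sum_{X\in\cH}\theta(X)\le(k+1)|\cH|-m^+.\label{high}
\end{align}
Together with (\ref{identity}) and (\ref{Sasy}), these give
\begin{equation}\label{budget}
M^-+M^++m+m^+\le rN-RM\le\left(\tfrac29+o(1)\right)N .
\end{equation}

\begin{lemma}\label{few}
$|\cL|+|\cH|=o(N)$.
\end{lemma}

\begin{proof}
Fix $x\in[n]$. The estimates below are uniform in $x$. For a family $\cG$, let $\cG^x$ and $\cG^{\bar x}$ consist of its members that do and do not contain $x$, and put $\Delta\cG=|\cG^x|-|\cG^{\bar x}|$. Let $\cF$ be the family of bottoms of the $M^0$ forks. Let $u_x$ be the number of these forks with direction $x$, and $m_x$ the number of free edges with direction $x$.

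Only $O(N)$ edges are free or lie in a fork. Counting the edges with both ends containing $x$, and then those with both ends avoiding $x$, we find that $|\cA^x|+|\cB^x|$ and $|\cA^{\bar x}|+|\cB^{\bar x}|$ both equal $N/2+o(N)$. Moreover $\Delta\cA=\Delta\cF+\Delta\cL$ and $\Delta\cB=2\Delta\cF+2u_x+\Delta\cH$. So
\[
3\Delta\cF+2u_x+\Delta\cL+\Delta\cH=o(N).
\]
Counting the edges with direction $x$ gives $\binom{n-1}k=|\cA^{\bar x}|+|\cB^x|-u_x+m_x$. Thus $m_x=\Delta\cA+u_x+o(N)$. Eliminating $\Delta\cF$,
\begin{equation}\label{mx}
3m_x=u_x+2\Delta\cL-\Delta\cH+o(N).
\end{equation}

Lemma \ref{classes}(ii) with $z=x$ gives $k|\cL^{\bar x}|\le r|\cL^x|+2m$. Hence $\Delta\cL\ge-o(N)$.

Next consider the pairs $(X,v)$ with $X\in\cH^x$ and $v\notin X$ for which $X-x+v\notin\cH$. If $X\in\cH_2$, then the edge $(X,X+v)$ is counted by $m^+$. If $X\in\cH_1$, take a top $X+b$ of its fork. Then $v\ne b$, the set $X'=X+b-x$ belongs to $\cH_2$, and the edge $(X',X'+v)$ is counted by $m^+$. This edge determines $X$, as the bottom of the top $X'+x$. So there are at most $2m^+$ such pairs, and $(r-1)|\cH^x|\le(k+1)|\cH^{\bar x}|+2m^+$. Hence $\Delta\cH\le o(N)$.

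Now (\ref{mx}) gives $m_x\ge u_x/3-o(N)$. By (\ref{small}), for each $\varepsilon>0$ some set of bounded size contains both directions of all but $\varepsilon N$ of the $M^0$ forks. Summing over $x$ in this set, and then letting $\varepsilon\to0$, we get $m\ge\frac23M^0-o(N)$. Since $M\ge(\frac13-o(1))N$, it follows that
\[
m\ge\tfrac29N-\tfrac23(M^-+M^+)-o(N).
\]
Comparing with (\ref{budget}), we obtain $M^-+M^+=o(N)$. Then $RM^0\ge rN-o(nN)$, and the lemma follows from (\ref{identity}).
\end{proof}

\begin{theorem}\label{upper}
For all large $n$, $M_1(V,n)\le S(n,\lceil n/2\rceil-1)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{twolevel} to the system $(\cA,\cB)$, and let $d$ be the depth with respect to the resulting sequence. It is enough to show that
\begin{equation}\label{exchange}
M^-\le\beta_k|\cL|\qquad\text{and}\qquad M^+\le\sum_{X\in\cH}\tau_{k-2d(X)},
\end{equation}
since then $M\le S(n,k)$. By Lemma \ref{few} and Theorem \ref{iso}(b), there is a function $\omega=\omega(n)\to\infty$ such that $\bd(\cG)\ge\omega n|\cG|$ for every subfamily $\cG$ of $\cL$ or of $\cH$.

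\medskip\noindent\emph{Low forks.}
Apply Lemma \ref{edges} to $\cW$ and $\binom{[n]}k\setminus\cL_2$. The only edges between these two families join a member of $\cL_1$ to its own bottom. So $\omega n|\cL_2|\le\bd(\cL_2)\le n(m^-+|\cL_1|)$. A bottom of size $k-1$ has $r-1\ge k$ upper neighbours in $\cL_2$, so $|\cL_1|\le2|\cL_2|$. Hence $m^-\ge K|\cL|$ for large $n$, and (\ref{low}) gives the first inequality in (\ref{exchange}).

\medskip\noindent\emph{High forks.}
Let $g=\lfloor k/4\rfloor$, $\cH'=\{X\in\cH:d(X)\le g\}$ and $\cH_2'=\cH_2\cap\cH'$. From a set $Z\in\cZ$, delete an element of one of the first $\min(d(Z),g)$ pairs. The result lies in $\cH'$, and it determines both the deleted element and $Z$. Since $d(Z)\le3g$, this shows that
\begin{equation}\label{depthZ}
\sum_{Z\in\cZ}d(Z)\le\tfrac32|\cH'| .
\end{equation}
Depth does not decrease when we pass to a superset. Treating $\cH_1$ and $\cH_2$ separately, we get
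\begin{equation}\label{depthX}
\sum_{X\in\cH}\theta(X)d(X)\le\left(1+\frac{k+2}{r-1}\right)\sum_{Z\in\cZ}d(Z)\le4|\cH'| .
\end{equation}

Let $m'=(r-1)\sum_{X\in\cH'}(1-\theta(X))$. This is the number of edges $(X,Z)$ with $X\in\cH_2'$ and $Z\notin\cZ$. Apply Lemma \ref{edges} to $\binom{[n]}{k+1}\setminus\cH_2'$ and $\cZ$. An edge between these two families either starts in $\cH_1$ or ends in a set of depth greater than $k/4$. There are $2|\cH_1|$ edges of the first kind, and by (\ref{depthZ}) at most $7|\cH'|$ of the second. So
\[
\omega|\cH_2'|\le m'+2|\cH_1|+7|\cH'| .
\]
Each top of size $k+2$ has at least $2g-1$ lower neighbours in $\cH_2'$. This gives $|\cH_1|\le2|\cH_2'|$, and so $|\cH'|\le3|\cH_2'|$. Consequently $m'\ge(\omega-25)|\cH'|/3$.

Write $\phi(X)=1-2d(X)/k$. For $X\in\cH'$ we have $\phi\ge1/2$ and $\phi-\theta=(1-\theta)\phi-2\theta d/k$. For $X\in\cH\setminus\cH'$ we have $\theta\le4\theta d/k$. Using (\ref{depthX}), for large $n$,
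\[
\sum_{X\in\cH'}\phi(X)-\sum_{X\in\cH}\theta(X)\ge\frac{m'}{2(r-1)}-\frac{16}k|\cH'|\ge\frac{102}k\sum_{X\in\cH'}\phi(X).
\]
Now (\ref{high}) gives
\[
M^+\le\frac{k+1}R\left(1-\frac{102}k\right)\sum_{X\in\cH'}\phi(X)
\le\left(1-\frac{100}r\right)\sum_{X\in\cH'}\frac{k-2d(X)}R\le\sum_{X\in\cH}\tau_{k-2d(X)} .\qedhere
\]
\end{proof}

Since $M_2(V,n)\le M_1(V,n)$, Lemma \ref{construction} and Theorem \ref{upper} prove Theorem \ref{exact}.

\section{Remarks}

The error term in Theorem \ref{main} cannot be replaced by $o(1/n)$. Indeed, $t_1(V)=t_2(V)=3$, and Theorem \ref{exact} together with (\ref{Sasy}) gives
\[
M_j(V,n)=\frac13\binom n{\lfloor n/2\rfloor}\left(1+\frac{c+o(1)}n\right),\qquad
c=\begin{cases}2/9&\text{for even }n,\\ 8/9&\text{for odd }n.\end{cases}
\]
We do not know whether every poset has such an expansion, with a coefficient depending only on the poset and the parity of $n$.

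Let $D$ be the five-element distributive lattice whose join-irreducible elements form the poset $V$. Cz\'edli \cite{cz} proved that for $s\ge2$ the smallest size of a generating set of $D^s$ is the least $n$ with $M_2(V,n)\ge s$. Theorem \ref{exact} therefore determines this size for all large $s$.

We have not computed $n_0$. The value given by the proof is very large, because Lemma \ref{rigid} relies on Theorem \ref{iso}(c). The conjecture of Katona and Nagy, with the sum as in Theorem \ref{exact}, remains open for the finitely many $n$ below $n_0$.

\end{document}
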